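\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[From the two--fluid system to Hall--MHD and MHD]{Derivation of the compressible Hall--MHD and MHD equations from the two--fluid Navier--Stokes--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the 3D compressible viscous resistive Hall--MHD and MHD equations from the two--fluid Navier--Stokes--Maxwell system with unequal viscosities and ion--electron friction. Our estimates are uniform in four parameters: the mass ratio, the viscosity ratio, the ion inertial length and the inverse speed of light. These vary in a range that contains the usual ordering of a collisional plasma. First, data of any size with one bounded time derivative give solutions on a common time interval, and small data give global solutions. Second, for small integrable data the solutions decay in $L^2$ at the rate $(1+t)^{-3/4}$, uniformly in the parameters, and this rate is optimal. Third, the solutions converge to those of the Hall--MHD or MHD equations, and the generalized Ohm's law is recovered. The error is of first order in the parameters. For small integrable data this error bound is uniform for all $t\ge0$.
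\end{abstract}

\maketitle

\section{Introduction}

A plasma consists of ions and electrons, but on large scales it is usually described as a single conducting fluid. This description neglects the electron inertia, the space charge and the displacement current, and it replaces the momentum balance of the electrons by Ohm's law. We justify it for compressible viscous flows in $\mathbb R^3$. The starting point is the dimensionless two--fluid Navier--Stokes--Maxwell (NSM) system
\begin{equation}\label{NSM}
\left\{\begin{aligned}
&\partial_tn_s+\dv(n_su_s)=0,\qquad s=1,2,\\
&m_sn_s(\partial_tu_s+u_s\cdot\nabla u_s)+\nabla P_s(n_s)
=\nu_s\cL_su_s+\frac{q_s}{\kappa}\big[n_s(E+u_s\times B)-\eta n_1n_2w\big],\\
&\gamma^2\partial_tE-\curl B=-j,\qquad \partial_tB+\curl E=0,\\
&\gamma^2\dv E=\sigma,\qquad \dv B=0,
\end{aligned}\right.
\end{equation}
with $(n_s,u_s,E,B)\to(1,0,0,0)$ as $|x|\to\infty$. Here $n_s$ and $u_s$ are the number density and the velocity of the ions ($s=1$) and the electrons ($s=2$), and $(E,B)$ is the electromagnetic field. The scaled drift, charge and current are
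\[
w=\frac{u_1-u_2}{\kappa},\qquad \sigma=\frac{n_1-n_2}{\kappa},\qquad j=\frac{n_1u_1-n_2u_2}{\kappa}.
\]
We have $(q_1,m_1,\nu_1)=(1,1,1)$ and $(q_2,m_2,\nu_2)=(-1,m,\nu)$. The viscous operators are
\[
\cL_sv=\dv\mathbb S_s(v),\qquad \mathbb S_s(v)=\mu_s\nabla v+\mu_s'(\dv v)\mathbb I .
\]
The constants $\mu_s>0$, $\mu_s'\ge0$, the friction coefficient $\eta>0$ and the smooth pressure laws, with $P_s'>0$, are fixed throughout. Four parameters vary: the mass ratio $m$, the viscosity ratio $\nu$, the scaled ion inertial length $\kappa$, and the ratio $\gamma$ of the Alfv\'en speed to the speed of light. The scaled Debye length is $\gamma\kappa$.

If $m,\nu,\gamma\to0$ and $\kappa\to\bar\kappa\in[0,1]$, then \eqref{NSM} formally becomes
\begin{equation}\label{HMHD}
\left\{\begin{aligned}
&\partial_t\bar\rho+\dv(\bar\rho\bar u)=0,\\
&\partial_t(\bar\rho\bar u)+\dv(\bar\rho\bar u\otimes\bar u)+\nabla P(\bar\rho)-\cL_1\bar u-\curl\bar B\times\bar B=0,\\
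&\partial_t\bar B+\curl\Big(\eta\curl\bar B-\bar u\times\bar B+\bar\kappa\,\frac{\curl\bar B\times\bar B}{\bar\rho}\Big)=0,\qquad\dv\bar B=0,
\end{aligned}\right.
\end{equation}
where $P=P_1+P_2$. This is the compressible Hall--MHD system if $\bar\kappa>0$, and the compressible MHD system if $\bar\kappa=0$.

Formal reductions of this kind are classical \cite{Br}. Scaling derivations from two--fluid and kinetic models were given by Acheritogaray--Degond--Frouvelle--Liu \cite{ADFL} and Jang--Masmoudi \cite{JM}. Strong solutions of the Hall--MHD system itself were constructed in \cite{FAHNZ}. Most rigorous derivations begin with a one--fluid model in which Ohm's law is already assumed. In this way Kawashima--Shizuta \cite{KS} and Jiang--Li \cite{JL} obtained the compressible MHD equations, and Peng--Wang--Xu \cite{PWX} obtained the Hall--MHD equations from an NSM system with a generalized Ohm's law. For the decay of one--fluid NSM systems with fixed parameters, see Duan \cite{D} and Said-Houari \cite{SH}.

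Less is known when one begins with two fluids. Ars\'enio--Ibrahim--Masmoudi \cite{AIM} studied the MHD limit of incompressible NSM systems, including a two--fluid one. Besse--Cheverry \cite{BC} obtained incompressible extended MHD from the two--fluid Euler--Maxwell system. Peng--Wang \cite{PW} treated the compressible two--fluid NSM system locally in time, in a scaling whose limit is the Navier--Stokes system. Peng--Liu \cite{PL} proved a global quasi--neutral limit for a damped two--fluid Euler--Poisson system. To our knowledge, neither case of \eqref{HMHD} has been derived from \eqref{NSM}, even for a short time.

The obstacle is the variable density. In the usual energy estimate, the differentiated Lorentz force and the differentiated current cancel only up to terms such as $\langle\pa E,[\pa,n_2]w\rangle$. The energy controls $\gamma E$ but not $E$, so these terms are singular. We remove this obstacle in the range
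\begin{equation}\label{range}
0<m\le\nu\le1,\qquad 0<\kappa\le1,\qquad 0<\gamma\le\kappa\sqrt\nu .
\end{equation}

We now fix the notation. The norms of $L^2$ and $H^k$ are $\|\cdot\|$ and $\|\cdot\|_k$, the inner product of $L^2$ is $\langle\cdot,\cdot\rangle$, and $H^\infty=\bigcap_kH^k$. The unitary Fourier transform of $f$ is $\hat f$. We write $f^L$ and $f^H$ for the parts of $f$ with frequencies $|\xi|\le1$ and $|\xi|>1$. Except in Lemma \ref{local}, \emph{no constant depends on $(m,\nu,\kappa,\gamma)$}, and $a\lesssim b$ means $a\le Cb$. Put
\[
a_s=n_s-1,\quad p_s=n_su_s,\quad c_s=\sqrt{P_s'(1)},\quad V=(c_1a_1,c_2a_2,p_1,\sqrt m\,p_2,\gamma E,B).
\]
The energy $X^2=X_1^2+X_2^2$ and the dissipation $Y^2=Y_1^2+Y_2^2$ are defined by
\begin{align*}
X_1^2&=\sum_s\big(\|(a_s,\sqrt{m_s}u_s)\|_2^2+\|\partial_t(a_s,\sqrt{m_s}u_s)\|^2\big)+\|(\gamma E,B)\|_2^2+\|\partial_t(\gamma E,B)\|^2+\|w\|_1^2,\\
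X_2^2&=\sum_s\nu_s\|\nabla a_s\|_2^2+\|\sigma\|_2^2,\\
Y_1^2&=\sum_s\nu_s\big(\|\nabla u_s\|_2^2+\|\nabla\partial_tu_s\|^2\big)+\|w\|_2^2+\|\partial_tw\|^2,\\
Y_2^2&=\sum_s\|\nabla a_s\|_2^2+\gamma^{-2}\|\sigma\|_2^2.
\end{align*}
Time derivatives at $t=0$ are computed from \eqref{NSM}. We also set
\[
\mathcal A(T)=\sup_{0\le t<T}X^2+\int_0^T\big(Y^2+\|E\|_1^2+\|\gamma\partial_tE\|^2+\|\nabla B\|^2\big)\,dt .
\]
A solution of \eqref{HMHD} on $[0,T)$ is called \emph{regular} if $\inf\bar\rho>0$,
\[
(\bar\rho-1,\bar u,\bar B)\in L^\infty(0,T;H^2)\quad\text{and}\quad\bar Y:=\|\nabla(\bar\rho,\bar u,\bar B)\|_2\in L^2(0,T).
\]

\begin{theorem}\label{main}
Assume \eqref{range}. Let the initial data $(n_{s0}-1,u_{s0},E_0,B_0)\in H^\infty$ satisfy the last line of \eqref{NSM}, and let $M_0^{-1}\le n_{s0}\le M_0$ and $X(0)\le M_0$.

\noindent$\bullet$ \textbf{Uniform existence.} There are $T_0>0$ and $C$, depending only on $M_0$, such that \eqref{NSM} has a unique smooth solution on $[0,T_0]$, with $(2M_0)^{-1}\le n_s\le2M_0$ and $\mathcal A(T_0)\le C$.

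\noindent$\bullet$ \textbf{Global existence.} There is $\delta_0>0$ such that if $X(0)\le\delta_0$, then the solution is global, $\frac12\le n_s\le2$, and $\mathcal A(\infty)\le CX(0)^2$.

\noindent$\bullet$ \textbf{Upper and lower decay rates.} If $X(0)\le\delta_0$ and $K_0=\|V(0)\|_{L^1}<\infty$, then
\begin{equation}\label{decay}
\|V(t)\|\le C(K_0+X(0))(1+t)^{-\frac34}\qquad\text{for all }t\ge0.
\end{equation}
If moreover $\int(a_1+ma_2,\;p_1+mp_2+\gamma^2E\times B)\,dx\ne0$ at $t=0$, then $\liminf_{t\to\infty}t^{\frac34}\|V(t)\|>0$.

\noindent$\bullet$ \textbf{Hall--MHD and MHD limits.} Let $T=T_0$, or let $T=\infty$ under the assumptions of \eqref{decay}. Let $(\bar\rho,\bar u,\bar B)$ be a regular solution of \eqref{HMHD} on $[0,T)$ with $\bar\kappa\in[0,1]$. Set
\[
\varepsilon=\gamma+\nu+|\kappa-\bar\kappa|,\qquad e_0=\|(n_1-\bar\rho,u_1-\bar u,B-\bar B)(0)\| .
\]
Then
\begin{equation}\label{conv}
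\begin{split}
&\sup_{0\le t<T}\|(n_1-\bar\rho,\,n_2-\bar\rho,\,u_1-\bar u,\,B-\bar B)\|^2\\
&\qquad+\int_0^T\big(\|\nabla(u_1-\bar u)\|^2+\|j-\curl\bar B\|^2\big)dt\le C(e_0+\varepsilon)^2,
\end{split}
\end{equation}
and the generalized Ohm's law holds in the sense that
\begin{equation}\label{ohm}
\int_0^T\Big\|E+u_1\times B-\eta j-\kappa\frac{j\times B}{n_1}+\kappa\frac{\nabla P_2(n_2)}{n_2}\Big\|^2dt\le C(\gamma+\nu)^2 .
\end{equation}
Here $C$ depends only on $M_0$, on the bounds that define the regular solution and, if $T=\infty$, on $K_0$.

\noindent$\bullet$ \textbf{All smooth limit data are attained.} Let $\bar U_0=(\bar\rho_0-1,\bar u_0,\bar B_0)\in H^\infty$, with $\inf\bar\rho_0>0$ and $\dv\bar B_0=0$. For all parameters in \eqref{range} with $\gamma\le\gamma_0$, there are data for \eqref{NSM} as above such that
\[
C^{-1}\le n_{s0}\le C,\qquad X(0)\le C\|\bar U_0\|_7,\qquad K_0\le C\|\bar U_0\|_{W^{4,1}},\qquad e_0\le C\gamma^2 .
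\]
Here $\gamma_0$ and $C$ depend only on upper bounds for $\|\bar U_0\|_7$ and $1/\inf\bar\rho_0$. For every $\bar\kappa\in[0,1]$, the system \eqref{HMHD} has a unique regular solution with these limit data on $[0,T_0)$, and on $[0,\infty)$ if $\|\bar U_0\|_7$ is small.
\end{theorem}

\begin{Remark}
The range \eqref{range} contains the usual physical ordering. At comparable temperatures, Braginskii's coefficients \cite{Br} give $\nu\sim\sqrt m\ge m$. The electron plasma frequency of \eqref{NSM} is $(\gamma\kappa\sqrt m)^{-1}$, and the collision frequency is $\eta(m\kappa^2)^{-1}$. The first is the larger one exactly when $\eta\gamma\le\kappa\sqrt m$. Up to the fixed factor $\eta$, this implies the last condition in \eqref{range}.
\end{Remark}

\begin{Remark}
In contrast with \cite{KS,JL,PWX}, Ohm's law is here a conclusion. In contrast with \cite{AIM,BC}, the limit density is not constant, and on $[0,T_0]$ its variations may be large. The theorem does require prepared data, in the sense that the first time derivative is bounded in the energy norm. We make no claim for unprepared data, for vanishing ion viscosity or resistivity, or for large data beyond the time $T_0$.
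\end{Remark}

Our approach builds on the work of Chen--Wu--Zhang \cite{CWZ} on the bipolar Navier--Stokes--Poisson system with unequal viscosities. They keep the two fluids coupled, and they observe that the two non--conservative electric forces act on the slow modes, to leading order, only through their sum, which is the divergence of a stress. They use momenta as unknowns at low frequencies and velocities at the highest order. In \eqref{NSM} each force carries a factor $\kappa^{-1}$, while their sum is regular and is given by the Maxwell stress. The proof keeps this cancellation exact at every order, and it has four steps.

First, we use velocities and momenta in the same inner product. We apply a derivative $Z$ to the equation for $u_s$ and test it with $Zp_s$, rather than with $n_sZu_s$. The electric terms then add up to $\langle ZE,Zj\rangle$, which Maxwell's equations cancel exactly. The commutators move to the inertial and viscous terms, where one time derivative controls them. The use of bounded time derivatives in singular limits goes back to Browning--Kreiss \cite{BK}.

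Second, we estimate the densities and the charge by the cross term of Matsumura--Nishida \cite{MN}. At the highest order the magnetic force loses a derivative. We recover it from Amp\`ere's law and an integration by parts in time, using $\gamma\le\kappa\sqrt\nu$. The nonlinear errors of the first two steps obey one bound, which serves both for large data and for global small solutions.

Third, we construct a Lyapunov functional in Fourier space, in the manner of \cite{K,D}, whose constants do not depend on the parameters. Schonbek's Fourier splitting \cite{S} then gives \eqref{decay}. The lower bound comes from the stress form of the total force.

Finally, the center--of--mass variables solve \eqref{HMHD} up to remainders of size $\varepsilon$. By \eqref{decay} these remainders are square integrable on $[0,\infty)$, and a relative energy estimate in the spirit of \cite{Da} gives \eqref{conv}.

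\section{Reformulation of the Problem}

\noindent\textbf{2.1 Velocity Form}

Let $D_s=\partial_t+u_s\cdot\nabla$ and $h_s=h_s(n_s)=\int_1^{n_s}P_s'(r)r^{-1}dr$. The definitions and the continuity equations give
\begin{equation}\label{jw}
u_2=u_1-\kappa w,\qquad j=n_2w+\sigma u_1=n_1w+\sigma u_2,\qquad\partial_t\sigma+\dv j=0.
\end{equation}
Dividing the momentum equations by $n_s$, we obtain
\begin{equation}\label{vel}
m_sD_su_s+\nabla h_s-\frac{\nu_s}{n_s}\cL_su_s=\frac{q_s}\kappa F+\delta_{s1}g,
\end{equation}
where $\delta_{s1}$ is the Kronecker symbol, $g=w\times B+\eta\sigma w$, and
\begin{equation}\label{F}
F=E+u_2\times B-\eta n_1w=E-\eta j+R,\qquad R=u_2\times B+\eta\sigma u_2.
\end{equation}
Thus the same singular force appears in both equations, with opposite signs. The electron equation can also be written as
\begin{equation}\label{Phi}
F=-\kappa(\nabla h_2+\Phi),\qquad\Phi=mD_2u_2-\frac\nu{n_2}\cL_2u_2.
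\end{equation}

\noindent\textbf{2.2 Momentum Form}

The terms with the factor $q_s/\kappa$ in \eqref{NSM} equal $\frac{q_s}\kappa n_2F+\delta_{s1}f$, where $f$ is the total Lorentz force. By Maxwell's equations,
\begin{equation}\label{stress}
f=\sigma E+j\times B=\dv\big(\mathbb T(\gamma E)+\mathbb T(B)\big)-\gamma^2\partial_t(E\times B),\qquad\mathbb T(v)=v\otimes v-\tfrac12|v|^2\mathbb I.
\end{equation}
Write $n_2F=F-\kappa a_2(\nabla h_2+\Phi)$, and use $u_s=p_s-a_su_s$ and $a_2\nabla h_2=\nabla P_2-\nabla h_2$. This gives
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\partial_ta_s+\dv p_s=0,\\
&m_s\partial_tp_s+c_s^2\nabla a_s-\nu_s\cL_sp_s=\frac{q_s}\kappa(E-\eta j+\cR)+G_s,
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{G}
\begin{aligned}
\cR&=R+\kappa\nabla(h_2-c_2^2a_2),\qquad G_s=\sqrt{\nu_s}\dv\mathbb F_s-q_sa_2\Phi+\delta_{s1}f,\\
\mathbb F_1&=-\sum_s\big(P_s(n_s)-P_s(1)-c_s^2a_s\big)\mathbb I-p_1\otimes u_1-\mathbb S_1(a_1u_1),\\
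\mathbb F_2&=-\frac m{\sqrt\nu}\,p_2\otimes u_2-\sqrt\nu\,\mathbb S_2(a_2u_2).
\end{aligned}
\end{equation}
In these variables Maxwell's equations are linear, because $j=(p_1-p_2)/\kappa$ and $\sigma=(a_1-a_2)/\kappa$.

\medskip
\noindent\textbf{2.3 Uniform Estimate for the Linear Part}

Let $(\cdot\,|\,\cdot)$ be the Hermitian product and $\langle\xi\rangle^2=1+|\xi|^2$. Put
\[
\omega=\frac{|\xi|^2}{\langle\xi\rangle^4},\qquad\mathcal D=\sum_s\nu_s|\xi|^2|\hat p_s|^2+|\hat\jmath|^2,\qquad
S^2=|\hat\cR|^2+\sum_s\frac{|\hat G_s|^2}{\nu_s|\xi|^2}.
\]

\begin{Proposition}\label{lin}
Solutions of \eqref{mom} coupled with Maxwell's equations satisfy
\begin{equation}\label{fen}
\tfrac12\partial_t|\hat V|^2+c\mathcal D\le\re(\hat\cR\,|\,\hat\jmath)+\sum_s\re(\hat G_s|\hat p_s).
\end{equation}
Moreover, there is a quadratic form $\mathcal Q$ in $\hat V$, with $\frac12|\hat V|^2\le\mathcal Q\le2|\hat V|^2$, such that
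\begin{equation}\label{lyap}
\partial_t\mathcal Q+c\big(\omega|\hat V|^2+\mathcal D\big)\le CS^2.
\end{equation}
\end{Proposition}

\begin{proof}
We omit the hats. Multiply the equations by $c_s^2a_s$, $p_s$, $E$ and $B$. The singular terms add up to $\re(E-\eta j+\cR\,|\,j)$, and Amp\`ere's law contributes $-\re(E|j)$. This proves \eqref{fen}, and hence $\partial_t|V|^2+c\mathcal D\le CS^2$.

Next consider
\[
I_1=\langle\xi\rangle^{-2}\sum_sm_s\re(p_s|i\xi a_s),\quad I_2=\omega\kappa m\gamma^2\re(p_2|E),\quad
I_3=-\langle\xi\rangle^{-4}\gamma^2\re(E|i\xi\times B).
\]
Each of them is $O(|V|^2)$. Let $A^2=|\xi|^2\langle\xi\rangle^{-2}\sum_s|a_s|^2$, and note that
\[
\nu_s|\xi|^2|p_s|+|G_s|\le|\xi|(\sqrt{\mathcal D}+S).
\]
By Gauss's law and $\gamma\le1$, the singular terms in $\partial_tI_1$ are
\[
\langle\xi\rangle^{-2}\re(E-\eta j+\cR\,|\,i\xi\sigma)\le-\frac{|\sigma|^2}{\gamma^2\langle\xi\rangle^2}+\frac{|\sigma|}{\langle\xi\rangle}(\eta|j|+|\cR|)\le C(\mathcal D+S^2).
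\]
The time derivatives of $a_s$ contribute $\langle\xi\rangle^{-2}\sum_sm_s|\xi\cdot p_s|^2\le\mathcal D$. Therefore
\[
\partial_tI_1+cA^2\le C(\mathcal D+S^2).
\]
For $I_2$ we use the electron equation, Amp\`ere's law and $\sqrt\omega\,\langle\xi\rangle\le1$:
\begin{align*}
\partial_tI_2+\omega|\gamma E|^2
&\le C\sqrt\omega\,|\gamma E|(\sqrt{\mathcal D}+S+A)+\omega m|p_2|(|\xi||B|+|j|)\\
&\le\tfrac12\omega|\gamma E|^2+\tfrac1{16}\omega|B|^2+C(\mathcal D+S^2+A^2).
\end{align*}
Since $\xi\cdot B=0$, Maxwell's equations give
\[
\partial_tI_3+\tfrac12\omega|B|^2\le\tfrac12|j|^2+\omega|\gamma E|^2.
\]
Finally, $\omega m_s|p_s|^2\le\mathcal D$. So $\mathcal Q=|V|^2+\beta I_1+\beta^2(4I_2+I_3)$ satisfies \eqref{lyap} for a small fixed $\beta>0$.
\end{proof}

\section{Proof of Uniform Energy Estimates}

In this section we prove the first two parts of Theorem \ref{main}. Consider a smooth solution, given by Lemma \ref{local}, on an interval where
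\begin{equation}\label{apriori}
\Lambda^{-1}\le n_s\le\Lambda,\qquad X\le M.
\end{equation}
The constants $c_\Lambda$ and $C_\Lambda$ depend on $\Lambda$ but not on $M$. All other constants may depend on both. Define
\[
W=\min\{X,Y\}^{\frac14}Y^{\frac34},\qquad\cN=XWY.
\]
Then $\min\{X,Y\}\le W\le Y$, and
\begin{equation}\label{N}
\cN\le XY^2,\qquad\cN\le X^{\frac54}Y^{\frac74}.
\end{equation}

\begin{Proposition}\label{energy}
Under \eqref{apriori},
\[
X^2(t)+\int_0^tY^2d\tau\le C_\Lambda\big(\Theta(t)+\Theta^2(t)\big),\qquad\Theta(t)=X(0)^2+X(0)^4+C\int_0^t\cN\,d\tau.
\]
\end{Proposition}

The proof uses three lemmas. The first records what $X$, $Y$ and $W$ control.

\begin{lemma}\label{bounds}
For $s=1,2$,
\begin{gather}
\|(\nabla a_s,\sqrt{\nu_s}\nabla^2a_s,u_s,j)\|_1+\|(a_s,\sqrt{\nu_s}\nabla a_s,\sqrt{m_s}u_s,B,\sigma)\|_{L^\infty}+\|\partial_t\sigma\|\lesssim X,\label{bX}\\
\|(\nabla u_s,\partial_ta_s,\sqrt{m_s}D_su_s)\|_1+\|\partial_tu_s\|+\|j\|_2\lesssim Y,\label{bY}\\
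\|(\nabla a_s,\nabla^2a_s,\partial_ta_s,\nabla u_s,\sqrt{\nu_s}\nabla^2u_s,\sqrt{m_s}\partial_tu_s,w,\nabla w)\|_{L^2\cap L^3}\lesssim W,\label{bW}\\
\|(a_s,\nabla a_s,u_s,\sqrt{\nu_s}\nabla u_s,w)\|_{L^\infty}\lesssim W.\label{bW2}
\end{gather}
Moreover, for $i\ge1$ and $l\ge0$,
\begin{equation}\label{prod}
\begin{aligned}
\|\nabla^ia_s\nabla^lu_s\|&\lesssim XW&&\text{if }i+l\le2,\\
\sqrt{\nu_s}\|\nabla^ia_s\nabla^lu_s\|&\lesssim XW&&\text{if }i+l=3,\\
\sqrt{\nu_s}\|\nabla^ia_s\nabla^lu_s\|&\lesssim WY&&\text{if }l\ge1,\ i+l\le4.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{bX} and the bounds for $\nabla u_s$ and $j$ in \eqref{bY} follow from \eqref{jw} and Lemma \ref{sob}. Next,
\[
\|\partial_ta_s\|_1\lesssim\|\nabla u_s\|_1+\|u_s\|_1\|\nabla a_s\|_2\lesssim Y,\qquad
\sqrt{m_s}\|u_s\cdot\nabla u_s\|_1\lesssim\|\sqrt{m_s}u_s\|_2\|\nabla u_s\|_1\lesssim Y.
\]
Adding the two equations \eqref{vel} removes $F$:
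\[
(1+m)\partial_tu_1=m\kappa\partial_tw+g-\sum_s\Big(m_su_s\cdot\nabla u_s+\nabla h_s-\frac{\nu_s}{n_s}\cL_su_s\Big).
\]
Hence $\|\partial_tu_1\|\lesssim Y$, and $\|\partial_tu_2\|\lesssim Y$ by \eqref{jw}. Since $m_s\le\nu_s$, this completes \eqref{bY}.

Every function $v$ in \eqref{bW} other than $\sqrt{\nu_s}\nabla^2u_s$ satisfies $\|v\|\lesssim\min\{X,Y\}$ and $\|\nabla v\|\lesssim Y$. Every function $v$ in \eqref{bW2} other than $\sqrt{\nu_s}\nabla u_s$ satisfies $\|\nabla v\|\lesssim\min\{X,Y\}$ and $\|\nabla^2v\|\lesssim Y$. The first line of \eqref{GN} handles all of these. The two exceptions follow from its second line with $v=\sqrt{\nu_s}\nabla u_s$.

In the first two lines of \eqref{prod}, we estimate the factors in $L^2\times L^\infty$ if $l=0$, and in $L^6\times L^3$ otherwise. In the third line we use $L^\infty\times L^2$ if $i=1$, $L^2\times L^\infty$ if $l=1$, and $L^3\times L^6$ if $i=l=2$.
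\end{proof}

From now on we use Lemma \ref{bounds} and $m_s\le\nu_s$ without comment.

\begin{lemma}\label{tier1}
There is a functional $\mathcal E_1$ such that $c_\Lambda X_1^2\le\mathcal E_1\le C_\Lambda(X^2+X^4)$ and
\[
\ddt\mathcal E_1+c_\Lambda Y_1^2\le C\cN.
\]
\end{lemma}

\begin{proof}
With $H_s(n)=\int_1^nh_s(r)dr$, the physical energy identity is
\begin{equation}\label{phys}
\ddt\int\Big[\sum_s\Big(\frac{m_sn_s|u_s|^2}2+H_s(n_s)\Big)+\frac{|\gamma E|^2+|B|^2}2\Big]dx
-\sum_s\nu_s\langle\cL_su_s,u_s\rangle+\eta\int n_1n_2|w|^2dx=0.
\end{equation}
Now let $Z$ be $\partial_t$, or $\pa$ with $1\le|\alpha|\le2$. Apply $Z$ to \eqref{vel}, test with $Zp_s$, and sum over $s$. Maxwell's equations give $\frac12\ddt\|Z(\gamma E,B)\|^2=-\langle ZE,Zj\rangle$, so that
\begin{equation}\label{key}
\begin{split}
&\sum_s\Big\langle Z\Big(m_sD_su_s+\nabla h_s-\frac{\nu_s}{n_s}\cL_su_s\Big),Zp_s\Big\rangle+\frac12\ddt\|Z(\gamma E,B)\|^2\\
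&\qquad=\langle Z(F-E),Zj\rangle+\langle Zg,Zp_1\rangle.
\end{split}
\end{equation}
We estimate the terms in turn. When only one fluid is involved, we drop the index $s$ except on $m_s$, $\nu_s$ and $\zeta_s$.

\emph{The test function.} Write $Zp=nZu+k$, where $k=[Z,n]u$. We claim that
\begin{equation}\label{k}
\|k\|+\sqrt{\nu_s}\|\nabla k\|\lesssim XW.
\end{equation}
For $Z=\pa$ this follows from \eqref{prod}. For $Z=\partial_t$ we have $k=u\partial_ta$, so $\|k\|\lesssim XW$. The continuity equation gives
\[
\sqrt{\nu_s}\|\nabla\partial_ta\|_{L^3}\lesssim\sqrt{\nu_s}\big(\|\nabla^2u\|_{L^3}+\|\nabla a\|_{L^\infty}\|\nabla u\|_{L^3}+\|\nabla^2a\|_{L^3}\|u\|_{L^\infty}\big)\lesssim W.
\]
Since $\|\nabla k\|\le\|\nabla\partial_ta\|_{L^3}\|u\|_{L^6}+\|\partial_ta\|\|\nabla u\|_{L^\infty}$, the claim follows. In particular, $\|Zp_1\|\lesssim W$.

\emph{Inertia.} By the continuity equation,
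\[
m_s\langle ZDu,Zp\rangle=\frac12\ddt\int m_sn|Zu|^2dx+m_s\langle[Z,u\cdot\nabla]u,nZu\rangle+m_s\langle ZDu,k\rangle.
\]
The middle term is $O(\cN)$, because $m_s\|[Z,u\cdot\nabla]u\|\lesssim\sqrt{m_s}\|\nabla u\|_{L^\infty}X\lesssim WX$. If $Z=\pa$, one integration by parts bounds the last term by
\[
C\|\sqrt{m_s}Du\|_1\sqrt{m_s}\|\nabla k\|\lesssim\cN.
\]
If $Z=\partial_t$, then $m_s\|\partial_t(u\cdot\nabla u)\|\lesssim Y$, and only $m_s\langle\partial_t^2u,k\rangle$ remains. Set $\zeta_s=\sqrt{m_s}\,u\partial_ta$. From $\partial_t^2a=-\dv(n\partial_tu+k)$ we get $\sqrt{m_s}\|\partial_t^2a\|\lesssim Y$. Hence
\begin{equation}\label{zeta}
\|\zeta_s\|\le C_\Lambda X^2,\qquad\|\partial_t\zeta_s\|\le\sqrt{m_s}\big(\|\partial_t^2a\|\|u\|_{L^\infty}+\|\partial_ta\|_{L^3}\|\partial_tu\|_{L^6}\big)\lesssim WY.
\end{equation}
It follows that $\ddt\|\zeta_s\|^2=O(\cN)$ and
\[
m_s\langle\partial_t^2u,k\rangle=\ddt\Big(\langle\sqrt{m_s}\partial_tu,\zeta_s\rangle+\Lambda\|\zeta_s\|^2\Big)+O(\cN).
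\]
The expression in parentheses is at least $-\frac14\int m_sn|\partial_tu|^2dx$. So this correction preserves the coercivity of the energy, even for large solutions.

\emph{Pressure.} We have $\langle\nabla Zh,Zp\rangle=\langle Zh,\partial_tZa\rangle$ and $Zh=h'(n)Za+e$. Here $e=h''(n)\partial_ia\partial_la$ if $Z=\partial_i\partial_l$, and $e=0$ otherwise. Since $\|\nabla e\|\lesssim XW$, an integration by parts gives $|\langle e,\partial_tZa\rangle|\lesssim\cN$. Also,
\[
\int|\partial_ta||Za|^2dx\le\|\partial_ta\|_{L^3}\|Za\|_{L^6}\|Za\|\lesssim\cN.
\]
Thus $\langle\nabla Zh,Zp\rangle=\frac12\ddt\int h'(n)|Za|^2dx+O(\cN)$.

\emph{Viscosity.} This term equals
\[
-\nu_s\langle\cL Zu,Zu\rangle-\nu_s\langle\cL Zu,k/n\rangle-\nu_s\langle[Z,n^{-1}]\cL u,Zp\rangle.
\]
The first part is at least $\nu_s\mu\|\nabla Zu\|^2$. The second is $O(\cN)$ by \eqref{k}, after an integration by parts. The third is $O(\cN)$ because
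\begin{align*}
\sqrt{\nu_s}\|[Z,n^{-1}]\cL u\|_{L^{3/2}}&\lesssim XY,&\sqrt{\nu_s}\|Zp\|_{L^3}&\lesssim W&&\text{if }Z=\pa,\\
\sqrt{\nu_s}\|[Z,n^{-1}]\cL u\|_{L^{6/5}}&\lesssim XW,&\sqrt{\nu_s}\|Zp\|_{L^6}&\lesssim Y&&\text{if }Z=\partial_t.
\end{align*}
Indeed, the first commutator is bounded by $C\|\nabla(n^{-1})\|_1\|\nabla^2u\|_1$, and the second by $C\|\partial_ta\|\|\nabla^2u\|_{L^3}$.

\emph{Friction and magnetic force.} Recall that $F-E=u_1\times B-\kappa w\times B-\eta n_1w$ and $j=n_2w+\sigma u_1$. Let $v$ be $a_1$, $a_2$, $\sigma$ or a component of $B$. Then $\|v\|_2+\|\partial_tv\|\lesssim X$, so \eqref{bW} and \eqref{bW2} give $\|Z(vu_1)\|+\|[Z,v]w\|\lesssim XW$. Consequently
\begin{equation}\label{Zj}
\|Z(F-E)+\kappa Zw\times B+\eta n_1Zw\|+\|Zj-n_2Zw\|\lesssim XW,\qquad\|Zg\|\lesssim XY.
\end{equation}
Since $(Zw\times B)\cdot Zw=0$, the right side of \eqref{key} equals $-\eta\int n_1n_2|Zw|^2dx+O(\cN)$.

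We now sum \eqref{key} over $Z$ and add \eqref{phys}. This produces the dissipation $c_\Lambda Y_1^2$ and every term of $X_1^2$ except $\|w\|_1^2$. To include that term, we add a small multiple, depending only on $\Lambda$, of
\[
\ddt\|w\|_1^2=2\langle\partial_tw,w-\Delta w\rangle\le C_\Lambda Y_1^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{tier2}
There is a functional $\mathcal E_2$ such that $c_\Lambda X_2^2-C_\Lambda X_1^2\le\mathcal E_2\le C_\Lambda(X^2+X^4)$ and
\[
\ddt\mathcal E_2+c_\Lambda Y_2^2\le C_\Lambda(1+X_1^2)Y_1^2+C\cN.
\]
\end{lemma}

\begin{proof}
Let $|\alpha|\le2$. Apply $\pa$ to \eqref{vel}, test with $\phi_s=\nabla\pa a_s$, and sum over $s$. Note that $\sqrt{\nu_s}\|\phi_s\|\le X$ and $\|\phi_s\|\le Y$. We drop indices as before.

\emph{The left side.} By \eqref{prod},
\begin{equation}\label{p3}
\sqrt{\nu_s}\|\nabla p\|_2\le C_\Lambda Y_1+CXW.
\end{equation}
The time derivative gives
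\[
m_s\langle\pa\partial_tu,\phi\rangle=\ddt m_s\langle\pa u,\phi\rangle-m_s\langle\pa\dv u,\pa\dv p\rangle,
\]
and the last term is bounded by $C_\Lambda Y_1^2+C\cN$. The convection term is $O(\cN)$, since
\[
\sqrt{\nu_s}\|u\cdot\nabla u\|_2\lesssim\sqrt{\nu_s}\big(\|u\|_{L^\infty}\|\nabla u\|_2+\|\nabla u\|_{L^\infty}\|\nabla u\|_1\big)\lesssim WY.
\]
The pressure term equals $\int h'(n)|\phi|^2dx+O(\cN)$, since $\|[\pa,h'(n)]\nabla a\|\lesssim XW$.

For the viscous term, write $\cL=(\mu+\mu')\nabla\dv-\mu\curl\curl$. The commutator contributes $O(\cN)$, because
\[
\sqrt{\nu_s}\|[\pa,n^{-1}]\cL u\|\lesssim\big(\|\nabla(n^{-1})\|_{L^\infty}+\|\nabla^2(n^{-1})\|_{L^3}\big)\sqrt{\nu_s}\|\nabla^2u\|_1\lesssim WY.
\]
As $\curl\phi=0$, the rotational part is $\nu_s\mu\langle\curl\pa u,\nabla(n^{-1})\times\phi\rangle=O(\cN)$. For the potential part, the continuity equation and \eqref{prod} give
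\[
\sqrt{\nu_s}\|D\phi+n\nabla\pa\dv u\|\lesssim WY,\qquad\partial_t(n^{-2})+\dv(n^{-2}u)=3n^{-2}\dv u.
\]
Since $\nu_s\int|\nabla u||\phi|^2dx\lesssim\cN$, we conclude that
\[
-\nu_s\langle\pa(n^{-1}\cL u),\phi\rangle=\frac{\nu_s(\mu+\mu')}2\ddt\|\phi/n\|^2+O(\cN).
\]

\emph{The right side.} We have $|\langle\pa g,\phi_1\rangle|\lesssim XY\min\{X,Y\}\le\cN$. Put $\psi=\pa\sigma$, so that $\|\psi\|\le\min\{X,\gamma Y_2\}$. By \eqref{F}, \eqref{jw} and Gauss's law, the singular terms add up to
\[
\langle\pa F,\nabla\psi\rangle=-\gamma^{-2}\|\psi\|^2-\frac\eta2\ddt\|\psi\|^2-\langle\pa\dv R,\psi\rangle.
\]
Expand
\[
\pa\dv R=\big(B\cdot\pa\curl u_2+\eta\sigma\pa\dv u_2\big)+\eta u_2\cdot\nabla\psi+e-u_2\cdot\pa\curl B,
\]
where $e$ is a sum of products $\nabla^i(B,\sigma)\nabla^lu_2$ with $i,l\ge1$ and $i+l\le3$. We have $\|\sigma\|_{L^\infty}\le\Lambda/\kappa$. By \eqref{range}, the expression in parentheses therefore contributes at most
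\[
C_\Lambda(X_1+\kappa^{-1})\frac\gamma{\sqrt\nu}Y_1Y_2\le C_\Lambda(1+X_1)Y_1Y_2.
\]
The next two terms contribute $O(\cN)$. Indeed, $\gamma\le\sqrt\nu$, and
\[
|\langle u_2\cdot\nabla\psi,\psi\rangle|\lesssim\gamma\|\nabla u_2\|_{L^\infty}XY,\qquad\sqrt\nu\|e\|\lesssim XW.
\]

The last term contains up to three derivatives of $B$. Substitute $\curl B=j+\gamma^2\partial_tE$, and set $\zeta^\alpha=\gamma\psi u_2$. Then
\[
\langle u_2\cdot\pa\curl B,\psi\rangle=\langle u_2\cdot\pa j,\psi\rangle+\ddt\langle\gamma\pa E,\zeta^\alpha\rangle-\langle\gamma\pa E,\partial_t\zeta^\alpha\rangle,
\]
and the first term on the right is $O(\cN)$. We have $\kappa\psi=\pa(a_1-a_2)$ and $\kappa\partial_t\psi=-\pa\dv(p_1-p_2)$. So \eqref{range} and \eqref{p3} yield
\[
\gamma\|\nabla\psi\|\le2X,\qquad\gamma\|\psi\|_{L^3}\le\sqrt\nu\|\kappa\psi\|_{L^3}\lesssim\sqrt\nu\,W,\qquad\gamma\|\partial_t\psi\|\lesssim Y.
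\]
We obtain the analogue of \eqref{zeta}:
\begin{gather*}
\|\zeta^\alpha\|\le\gamma\|\psi\|_{L^6}\|u_2\|_{L^3}\le C_\Lambda X^2,\\
\|\partial_t\zeta^\alpha\|\le\gamma\|\partial_t\psi\|\|u_2\|_{L^\infty}+\gamma\|\psi\|_{L^3}\|\partial_tu_2\|_{L^6}\lesssim WY.
\end{gather*}
Hence $\langle\gamma\pa E,\partial_t\zeta^\alpha\rangle$ and $\ddt\|\zeta^\alpha\|^2$ are $O(\cN)$. Young's inequality now proves the lemma with
\begin{align*}
\mathcal E_2=\sum_{|\alpha|\le2}\Big\{&\sum_s\Big(m_s\langle\pa u_s,\nabla\pa a_s\rangle+\frac{\nu_s(\mu_s+\mu_s')}2\|n_s^{-1}\nabla\pa a_s\|^2\Big)\\
&+\frac\eta2\|\pa\sigma\|^2-\langle\gamma\pa E,\zeta^\alpha\rangle+\|\zeta^\alpha\|^2\Big\}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Integrating Lemma \ref{tier1} gives $X_1^2+\int_0^tY_1^2\le C_\Lambda\Theta$. Since $\Theta$ is nondecreasing, integrating Lemma \ref{tier2} then gives $X_2^2+\int_0^tY_2^2\le C_\Lambda(\Theta+\Theta^2)$.
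\end{proof}

\begin{proof}[Proof of the existence statements in Theorem \ref{main}]
For large data, take
\[
\Lambda=2M_0,\qquad\Theta_0=1+M_0^2+M_0^4,\qquad M^2=2C_\Lambda(\Theta_0+\Theta_0^2),
\]
where $C_\Lambda\ge1$ is the constant of Proposition \ref{energy}. Suppose that $X^2+\int_0^tY^2\le M^2$ and $\Lambda^{-1}\le n_s\le\Lambda$ up to time $t$. Then \eqref{N} and \eqref{GN} give
\[
\int_0^t\cN\,d\tau\le M^3t^{\frac18},\qquad\|n_s(t)-n_{s0}\|_{L^\infty}\lesssim Mt^{\frac14}.
\]
Together with Proposition \ref{energy}, these bounds strictly improve both assumptions when $t\le T_0(M_0)$. By continuity and Lemma \ref{local}, the solution exists on $[0,T_0]$ and satisfies them there.

For small data, take $\Lambda=2$ and $M=1$, and let $\mathcal B(t)=\sup_{[0,t]}X^2+\int_0^tY^2$. While $\mathcal B$ is small, \eqref{apriori} holds, and Proposition \ref{energy} and \eqref{N} give $\mathcal B\le CX(0)^2+C\mathcal B^{3/2}$. Thus, for small $\delta_0$, the solution is global and $\mathcal B\lesssim X(0)^2$.

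It remains to bound the field terms in $\mathcal A$. Lemma \ref{bounds} gives
\begin{equation}\label{Phib}
\|\Phi\|\lesssim\nu Y,\qquad\|\Phi\|_1\lesssim\sqrt\nu\,Y.
\end{equation}
Hence $\|E\|_1\lesssim Y$, by \eqref{F} and \eqref{Phi}. Also $\|\partial_tj\|\lesssim Y$, by \eqref{Zj}. The equation $\gamma^2\partial_t^2E+\curl\curl E=-\partial_tj$ yields
\[
\|\gamma\partial_tE\|^2=\ddt\langle\gamma\partial_tE,\gamma E\rangle+\|\curl E\|^2+\langle\partial_tj,E\rangle.
\]
So $\int_0^T\|\gamma\partial_tE\|^2\lesssim\sup X^2+\int_0^TY^2$. Finally, $\|\nabla B\|=\|\curl B\|\le\|j\|+\|\gamma\partial_tE\|$.
\end{proof}

\section{Proof of Upper and Lower Decay Estimates}

Here $\delta=X(0)\le\delta_0$ and $K_0<\infty$, and we may decrease $\delta_0$. We first estimate the nonlinear terms in \eqref{G}.

\begin{lemma}\label{nonlin}
We have
\begin{gather}
\|(\cR,\mathbb F_1,\mathbb F_2)\|+\|(\nu^{-\frac12}a_2\Phi,f)\|_{L^{6/5}}\lesssim Y\|V\|+X\|j\|,\label{n2}\\
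\|(\cR,\mathbb F_1,\mathbb F_2,a_2\Phi)\|_{L^1}\lesssim X(\|V\|+Y),\qquad\|f\|_{L^1}\lesssim Y\|V\|.\label{n1}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Phib}, $\|a_2\Phi\|_{L^1\cap L^{6/5}}\lesssim\|a_2\|\|\Phi\|_1\lesssim\sqrt\nu\,Y\|V\|$. Similarly,
\[
\|f\|_{L^1\cap L^{6/5}}\lesssim\|\sigma/\gamma\|_1\|\gamma E\|+\|j\|_1\|B\|\lesssim Y\|V\|.
\]
In $\cR$ write $\sigma u_2=\sigma u_1-(a_1-a_2)w$. In $\mathbb F_2$ use $m/\sqrt\nu\le\sqrt m$ and $|u_2|\lesssim|p_1|+|j|$. This gives the pointwise bound
\[
|(\cR,\mathbb F_1,\mathbb F_2)|\lesssim|V|\sum_s|(a_s,\nabla a_s,u_s,\sqrt{\nu_s}\nabla u_s,w,\sigma)|+\sqrt\nu|\nabla a_2||j|.
\]
The sum is $O(Y)$ in $L^\infty$ and $O(X)$ in $L^2$, and $\sqrt\nu\nabla a_2$ is $O(X)$ in both spaces. The remaining estimates follow.
\end{proof}

\begin{proof}[Proof of the upper bound]
Define $\mathcal M(t)=\sup_{0\le\tau\le t}(1+\tau)^{3/4}\|V(\tau)\|$. Insert \eqref{G} into \eqref{fen}. The two terms containing $a_2\Phi$ add up to $-\kappa\re(\widehat{a_2\Phi}\,|\,\hat\jmath)$. By \eqref{n1} and Young's inequality,
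\[
\partial_t|\hat V|^2+c\mathcal D\le CX^2(\|V\|^2+Y^2)+CY\|V\||\hat V|.
\]
We have $\int_0^t\|V\|^2\le2\mathcal M^2(t)$ and $\mathcal A(\infty)\lesssim\delta^2$. Hence, for almost every $\xi$,
\begin{equation}\label{pointwise}
\sup_{\tau\le t}|\hat V(\tau,\xi)|^2+\int_0^t\mathcal D(\tau,\xi)\,d\tau\lesssim K^2(t),\qquad K(t):=K_0+\delta+\delta\mathcal M(t).
\end{equation}

Next integrate \eqref{lyap} in $\xi$, and use \eqref{n2} and $L^{6/5}\subset\dot H^{-1}$. The term $X^2\|j\|^2$ is absorbed by the dissipation. Thus $Q=\int\mathcal Q\,d\xi$, which is comparable to $\|V\|^2$, satisfies
\[
Q'+c\int\omega|\hat V|^2d\xi\le CY^2Q.
\]
For a large fixed $L$, it follows that
\[
Q'+\frac2{1+t}Q\le CY^2Q+\frac C{1+t}\int_{\omega\le L/(1+t)}|\hat V|^2d\xi.
\]
Since $\omega\ge\frac14\min\{|\xi|^2,|\xi|^{-2}\}$, the domain of integration lies in the union of the sets
\[
\{|\xi|^2\le4L/(1+t)\}\quad\text{and}\quad\{|\xi|^2\ge(1+t)/(4L)\}.
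\]
The first contributes $CK^2(1+t)^{-3/2}$, by \eqref{pointwise}. The second contributes at most $C(1+t)^{-2}\|V\|_2^2\lesssim\delta^2(1+t)^{-2}$. As $Y^2$ is integrable, Gronwall's inequality gives
\[
(1+t)^2Q(t)\lesssim K^2(t)(1+t)^{\frac12}.
\]
Hence $\mathcal M\le C(K_0+\delta+\delta\mathcal M)$, and \eqref{decay} follows once $C\delta_0\le\frac12$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $a=a_1+ma_2$ and $\Pi=p_1+mp_2+\gamma^2E\times B$. We have
\[
c_1^2a_1+c_2^2a_2=c_*^2a+c'\kappa\sigma,\qquad c_*^2=\frac{c_1^2+c_2^2}{1+m},\quad c'=\frac{mc_1^2-c_2^2}{1+m}.
\]
Adding the equations \eqref{mom} and using \eqref{stress}, we find an acoustic system whose sources are all in divergence form:
\begin{align*}
\partial_ta+\dv\Pi&=\gamma^2\dv(E\times B),\\
\partial_t\Pi+c_*^2\nabla a&=\dv\Big[\sum_s\big(\nu_s\mathbb S_s(p_s)+\sqrt{\nu_s}\,\mathbb F_s\big)+\mathbb T(\gamma E)+\mathbb T(B)-c'\kappa\sigma\mathbb I\Big].
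\end{align*}
Put $\Psi=(c_*a,\Pi)$. The homogeneous system conserves $|\hat\Psi|$, and Gauss's law gives $|\hat\sigma|\le|\xi||\hat V|$. By \eqref{n1}, \eqref{pointwise} and \eqref{decay},
\begin{align*}
|\hat\Psi(t,\xi)|&\ge|\hat\Psi(0,\xi)|-C|\xi|\int_0^t\big(\sqrt{\mathcal D}+|\xi||\hat V|+X(\|V\|+Y)\big)d\tau\\
&\ge|\hat\Psi(0,\xi)|-C(K_0+\delta)\big(|\xi|\sqrt t+|\xi|^2t\big).
\end{align*}
The function $\hat\Psi(0,\cdot)$ is continuous, and it is nonzero at the origin by assumption. So there is $\beta>0$ such that $|\hat\Psi(t,\xi)|\ge\frac12|\hat\Psi(0,0)|$ for $|\xi|\le\beta t^{-1/2}$ and all large $t$. Since $\|\Psi\|\lesssim\|V\|$, Plancherel's theorem gives the lower bound.
\end{proof}

\section{Proof of Convergence Estimates}

We now prove the last two parts of Theorem \ref{main}. Introduce the center--of--mass variables
\[
\rho=\frac{n_1+mn_2}{1+m},\qquad\rho v=\frac{p_1+mp_2}{1+m}.
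\]
We have $v-u_1=-m\kappa n_2w/(n_1+mn_2)$, $|\rho-n_s|\le\kappa|\sigma|$ and $\sigma=\gamma\dv(\gamma E)$. Therefore
\begin{equation}\label{close}
\|v-u_1\|_1\lesssim m\min\{X,Y\},\qquad\|\rho-n_s\|\lesssim\gamma\min\{X,Y\},\qquad\|\rho-n_s\|_{L^\infty}\lesssim\gamma Y.
\end{equation}

\begin{lemma}\label{rem}
The triple $(\rho,v,B)$ satisfies the three evolution equations in \eqref{HMHD} with right sides $0$, $r_1$ and $\curl r_2$, where
\[
r:=\|r_1\|_{\dot H^{-1}}+\|r_2\|\lesssim\varepsilon\big(Y+\|\gamma\partial_tE\|+\|V\|\big).
\]
Moreover, \eqref{ohm} holds.
\end{lemma}

\begin{proof}
The continuity equation is exact. The sum of the momentum equations is
\[
(1+m)\partial_t(\rho v)=\dv\mathbb M+\sigma E-\gamma^2\partial_tE\times B,
\]
with
\[
\mathbb M=\sum_s\big(\nu_s\mathbb S_s(u_s)-m_sp_s\otimes u_s-(P_s(n_s)-P_s(1))\mathbb I\big)+\mathbb T(B).
\]
The corresponding stress for \eqref{HMHD} is
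\[
\mathbb M_0(\rho,v,B)=\mathbb S_1(v)-\rho v\otimes v-(P(\rho)-P(1))\mathbb I+\mathbb T(B).
\]
Lemma \ref{bounds} and \eqref{close} give $\|\mathbb M-\mathbb M_0\|\lesssim(\gamma+\nu)Y$ and $\|\mathbb M_0\|\lesssim Y+\|V\|$. Also,
\[
\|\sigma E-\gamma^2\partial_tE\times B\|_{L^{6/5}}\lesssim\gamma\|\nabla E\|\|\gamma E\|_{L^3}+\gamma\|\gamma\partial_tE\|\|B\|_{L^3}\lesssim\gamma(Y+\|\gamma\partial_tE\|).
\]
The bound for $r_1$ follows, since $m\le\nu$ and
\[
(1+m)r_1=\dv(\mathbb M-\mathbb M_0-m\mathbb M_0)+\sigma E-\gamma^2\partial_tE\times B .
\]

Next let $J=n_1w$. By \eqref{F} and \eqref{Phi},
\begin{equation}\label{exactohm}
E=\eta J-u_1\times B+\kappa\frac{J\times B}{n_1}-\kappa\nabla h_2-\kappa\Phi.
\end{equation}
We have $\|J-j\|=\|\sigma u_2\|\lesssim\gamma Y$ and $\|\Phi\|\lesssim\nu Y$, which proves \eqref{ohm}. Now insert \eqref{exactohm} into Faraday's law. The gradient disappears. We discard $\kappa\Phi$ and replace $(J,u_1,n_1,\kappa)$ by $(\curl B,v,\rho,\bar\kappa)$. The resulting error $r_2$ has the stated bound, by \eqref{close} and $\|j-\curl B\|=\gamma\|\gamma\partial_tE\|$.
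\end{proof}

\begin{proof}[Proof of \eqref{conv}]
Let $(\theta,z,b)=(\rho-\bar\rho,v-\bar u,B-\bar B)$, and choose $H$ with $H''(\rho)=P'(\rho)/\rho$. Write $H(\rho|\bar\rho)=H(\rho)-H(\bar\rho)-H'(\bar\rho)\theta$, and define $P(\rho|\bar\rho)$ in the same way. The relative energy
\[
\mathcal H=\int\Big(\tfrac12\rho|z|^2+H(\rho|\bar\rho)+\tfrac12|b|^2\Big)dx
\]
is comparable to $\|(\theta,z,b)\|^2$. The time derivative of a regular solution lies in $L^2_{\rm loc}([0,T);H^1)$, which justifies the computations below. The continuity equations give
\[
\ddt\int H(\rho|\bar\rho)\,dx=\int\Big(\rho z\cdot\nabla\big(H'(\rho)-H'(\bar\rho)\big)-P(\rho|\bar\rho)\dv\bar u\Big)dx.
\]
Subtract the velocity equations and test with $\rho z$. Subtract the induction equations and test with $b$. The terms $(\curl b\times B)\cdot z$ and $(z\times B)\cdot\curl b$ cancel, and $(\curl b\times B)\cdot\curl b=0$. We obtain
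\begin{align*}
\mathcal H'-\langle\cL_1z,z\rangle+\eta\|\nabla b\|^2
={}&\Big\langle r_1-\rho z\cdot\nabla\bar u+\curl\bar B\times b-\frac\theta{\bar\rho}\big(\cL_1\bar u+\curl\bar B\times\bar B\big),z\Big\rangle\\
&+\Big\langle r_2+\bar u\times b-\bar\kappa\curl\bar B\times\Big(\frac B\rho-\frac{\bar B}{\bar\rho}\Big),\curl b\Big\rangle\\
&-\int P(\rho|\bar\rho)\dv\bar u\,dx.
\end{align*}
Let $\mathcal K=\nabla(1-\Delta)^{-1/2}$. The last integral is at most
\[
C\|\theta\|\big(\|\nabla\bar u\|_{L^3}\|\theta^L\|_{L^6}+\|\nabla\bar u\|_{L^\infty}\|\theta^H\|\big)\lesssim\bar Y\|\theta\|\|\mathcal K\theta\|.
\]
In the other terms we put $z$ in $L^6$ and $\curl b$ in $L^2$. This yields
\begin{equation}\label{rel}
\mathcal H'+c\|\nabla(z,b)\|^2\le C\bar Y\mathcal H^{\frac12}\|\mathcal K\theta\|+C\bar Y^2\mathcal H+Cr^2.
\end{equation}

To control $\mathcal K\theta$, let $y=\rho v-\bar\rho\bar u=z+(\rho-1)z+\theta\bar u$. Then
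\[
\partial_t\theta+\dv y=0,\qquad\partial_ty+P'(1)\nabla\theta=\dv\mathbb D+r_1,
\]
where $\mathbb D=\mathbb M_0(\rho,v,B)-\mathbb M_0(\bar\rho,\bar u,\bar B)+P'(1)\theta\mathbb I$. The functions $\rho-1$, $v$, $B$, $\bar u$ and $\bar B$ are bounded in $L^3$, and $\|(\rho-1,\bar\rho-1,\bar u)\|_{L^\infty}\lesssim Y+\bar Y$. Hence
\[
\|\mathbb D\|+\|\mathcal Ky\|\lesssim\|\nabla(z,b)\|+(Y+\bar Y)\|\theta\|.
\]
The functional $\mathcal I=\langle y,\nabla(1-\Delta)^{-1}\theta\rangle$ satisfies $|\mathcal I|\lesssim\mathcal H$ and
\[
\mathcal I'+P'(1)\|\mathcal K\theta\|^2\le C(\|\mathbb D\|+r)\|\mathcal K\theta\|+\|\mathcal Ky\|^2.
\]
Combining this with \eqref{rel}, we find, for a small fixed $\beta>0$,
\[
(\mathcal H+\beta\mathcal I)'+c\|\nabla(z,b)\|^2\le C(Y^2+\bar Y^2)\mathcal H+Cr^2.
\]
By Lemma \ref{rem},
\[
\int_0^Tr^2dt\lesssim\varepsilon^2\Big(\mathcal A(T)+\int_0^T\|V\|^2dt\Big).
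\]
The last integral is at most $CT$ if $T$ is finite, and it is bounded by \eqref{decay} if $T=\infty$. Gronwall's inequality, \eqref{close} and Amp\`ere's law now give \eqref{conv}.
\end{proof}

\begin{proof}[Construction of the data and of the limit solution]
Let $J_0=\curl\bar B_0$, and define in turn
\begin{gather*}
n_{20}=\bar\rho_0,\qquad B_0=\bar B_0,\qquad u_{20}=\bar u_0-\kappa J_0/\bar\rho_0,\\
E_0=\eta J_0-u_{20}\times B_0-\kappa\nabla h_2(\bar\rho_0)+\kappa\nu\bar\rho_0^{-1}\cL_2u_{20},\\
n_{10}=\bar\rho_0+\kappa\gamma^2\dv E_0,\qquad u_{10}=u_{20}+\kappa J_0/n_{10}.
\end{gather*}
Then $\|E_0\|_4\lesssim\|\bar U_0\|_7$ and $\|E_0\|_{W^{1,1}}\lesssim\|\bar U_0\|_{W^{4,1}}$. In particular, $n_{10}\ge\frac12\inf\bar\rho_0$ for small $\gamma$. The constraints hold, and at $t=0$ we have
\[
w=\frac{J_0}{n_{10}},\qquad\sigma=\gamma^2\dv E_0,\qquad\frac F\kappa=-\nabla h_2+\frac\nu{n_2}\cL_2u_2,\qquad\gamma\partial_tE=-\gamma(\dv E_0)u_{20}.
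\]
So \eqref{vel} gives $D_2u_2=0$ and $\|\partial_tu_1\|\lesssim\|\bar U_0\|_7$ at $t=0$. The bounds for $X(0)$ and $K_0$ follow. Moreover $e_0\lesssim\gamma^2$, since $u_{10}-\bar u_0=\kappa J_0(n_{10}^{-1}-\bar\rho_0^{-1})$.

Now let $m=\nu\to0$, with $\kappa=\max\{\bar\kappa,\nu\}$ and $\gamma=\kappa\sqrt\nu$. Then $\varepsilon\to0$. The functions $(a_1,u_1,B)$ are bounded in $L^\infty_tH^2$, and their time derivatives are bounded in $L^\infty_tL^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C_tH^{7/4}_{\rm loc}$ on bounded time intervals. By \eqref{close} and Lemma \ref{rem}, the limit solves \eqref{HMHD} with the given data. It is regular, because $(\nabla a_1,\nabla u_1,j)$ is bounded in $L^2_tH^2$ and $j-\curl B\to0$ in $L^2_tL^2$.

Finally, the proof of \eqref{conv} applies on every finite interval on which $\mathcal A$ and $n_s^{\pm1}$ are uniformly bounded. It shows that any regular solution with the same data is the limit of this sequence. This proves uniqueness and completes the proof of Theorem \ref{main}.
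\end{proof}

\section{Analytic tools}

The following standard inequalities are consequences of the Sobolev and Gagliardo--Nirenberg inequalities \cite{N}.

\begin{lemma}\label{sob}
In $\mathbb R^3$ we have $\|v\|_{L^6}\lesssim\|\nabla v\|$, $\|v\|_{\dot H^{-1}}\lesssim\|v\|_{L^{6/5}}$, and $\|v_1v_2\|_k\lesssim\|v_1\|_2\|v_2\|_k$ for $k=0,1,2$. Moreover,
\begin{equation}\label{GN}
\begin{gathered}
\|v\|_{L^3}\lesssim\|v\|^{\frac12}\|\nabla v\|^{\frac12},\qquad\|v\|_{L^\infty}\lesssim\|\nabla v\|^{\frac12}\|\nabla^2v\|^{\frac12},\\
\|\nabla v\|\lesssim\|v\|^{\frac12}\|\nabla^2v\|^{\frac12},\qquad\|v\|_{L^\infty}+\|\nabla v\|_{L^3}\lesssim\|v\|^{\frac14}\|\nabla^2v\|^{\frac34}.
\end{gathered}
\end{equation}
\end{lemma}

We also need the local theory for fixed parameters.

\begin{lemma}\label{local}
Fix positive $m,\nu,\kappa,\gamma$. For data as in Theorem \ref{main}, the system \eqref{NSM} has a unique maximal solution with positive densities and $U=(a_s,u_s,E,B)\in C^\infty([0,T^*);H^\infty)$. If $T^*<\infty$, then
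\[
\sup_{t<T^*}\Big(X+\sum_s\|n_s^{-1}\|_{L^\infty}\Big)+\int_0^{T^*}Y^2dt=\infty.
\]
\end{lemma}

\begin{proof}
The evolution equations are symmetric hyperbolic in $(n_1,n_2,E,B)$ and strongly parabolic in $(u_1,u_2)$. For such systems, data in $H^l$, $l\ge4$, with densities bounded below give a unique solution with $U\in C([0,T];H^l)$ and $u_s\in L^2(0,T;H^{l+1})$. The time $T$ depends only on the $H^l$ norm and on the lower bound; see \cite{VH} and \cite[Chapter II]{K}. The constraints propagate because $\partial_t\sigma+\dv j=0$.

Write $n_s^{-1}\cL_su_s=\dv(n_s^{-1}\mathbb S_s(u_s))-\mathbb S_s(u_s)\nabla(n_s^{-1})$, and perform the ordinary $H^l$ energy estimate. By Moser's product and commutator inequalities, the terms other than the viscous dissipation are bounded by
\[
C\big(1+\|\nabla(u_1,u_2)\|_{L^\infty}\big)\|U\|_l\big(\|U\|_l+\|\nabla(u_1,u_2)\|_l\big).
\]
Here $C$ depends on $l$, on the parameters and on $\|(U,\nabla a_s,n_s^{-1})\|_{L^\infty}$. Absorbing the highest derivatives of the velocities gives
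\[
\|U(t)\|_l^2\le C\|U(0)\|_l^2\exp\Big(C\int_0^t\big(1+\|\nabla(u_1,u_2)\|_{L^\infty}^2\big)d\tau\Big).
\]
For fixed parameters, $X$ controls $\|(U,\nabla a_s)\|_{L^\infty}$ and $Y$ controls $\|\nabla u_s\|_{L^\infty}$. This proves both the persistence of regularity and the continuation criterion.
\end{proof}

\end{document}
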